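\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\numberwithin{equation}{section}

\title[Determination of a variable exponent]{Determination of a measurable variable exponent from nearly affine boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of recovering the exponent of the $p(x)$-Laplace equation from boundary measurements. In dimension one, the exponent is determined only up to rearrangement. We prove that in every dimension $n\geq2$, and on every bounded open set, the Dirichlet-to-Neumann map determines the exponent, which is only assumed to be measurable and bounded away from $1$ and $\infty$. For $n\geq3$ and domains of class $C^2$, we also obtain a reconstruction formula, uniqueness from a finite dimensional family of Dirichlet data, and a logarithmic stability estimate. The proofs rest on an explicit asymptotic expansion of the measurements near the affine functions of unit slope, which solve the equation whatever the exponent is.
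\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega$ is a bounded open subset of $\R^n$, $n\geq2$. We fix $1<p_-\leq2\leq p_+<\infty$ and denote by $\mathcal P$ the set of measurable functions $p:\Omega\to[p_-,p_+]$. For $p\in\mathcal P$ and a real valued $f\in C^\infty(\R^n)$, we consider the problem
\begin{equation}\label{eq1}
\left\{\begin{array}{ll}
-\dive\big(|\nabla u|^{p(x)-2}\nabla u\big)=0&\mbox{in }\Omega,\\
u=f&\mbox{on }\partial\Omega.
\end{array}\right.
\end{equation}
Its energy space is
$$X_p=\Big\{\psi\in W^{1,1}_0(\Omega):\ \int_\Omega|\nabla\psi|^{p(x)}dx<\infty\Big\},$$
with the Luxemburg norm $\norm{\nabla\psi}_{L^{p(\cdot)}}$. When $p$ is discontinuous, $C_c^\infty(\Omega)$ may fail to be dense in $X_p$, and \eqref{eq1} then has several inequivalent weak formulations (see \cite{Zh}). We cover all of them at once: to each $p$ we attach an arbitrary closed subspace $V_p$ of $X_p$ containing $C_c^\infty(\Omega)$, which need not be known. By Proposition \ref{p1} below, there is exactly one $u_f\in f+V_p$ such that
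\begin{equation}\label{weak}
\int_\Omega|\nabla u_f|^{p(x)-2}\nabla u_f\cdot\nabla\psi\,dx=0,\quad\psi\in V_p.
\end{equation}
The flux of $u_f$ through $\partial\Omega$ is given by the Dirichlet-to-Neumann map
$$\langle\Lambda_pf,h\rangle=\int_\Omega|\nabla u_f|^{p(x)-2}\nabla u_f\cdot\nabla h\,dx,\quad f,h\in C^\infty(\R^n).$$
Since $W^{1,p_+}_0(\Omega)\subset V_p$, this number depends only on the values of $f$ and $h$ on $\partial\Omega$. We ask whether $\Lambda_p$ determines $p$.

Equation \eqref{eq1} describes a conductor obeying a power law whose exponent changes from point to point. Such laws appear in models of electrorheological fluids \cite{Ru} and of organic semiconductor devices \cite{BGL}. In the latter, the exponent jumps between Ohmic and non-Ohmic materials, so it is natural not to assume that $p$ is continuous.

For the linear equation $\dive(\gamma\nabla u)=0$, the determination of $\gamma$ is Calder\'on's problem \cite{Ca}. In the plane it is solved for bounded measurable coefficients \cite{AP,APL}. For $n\geq3$, the general uniqueness results that followed \cite{SU} all require some regularity of $\gamma$ (see e.g. \cite{CR,CJLT}). Salo and Zhong \cite{SZ} introduced the analogous problem for the weighted $p$-Laplace equation with a constant exponent. After the partial results of \cite{GKS,CF,LL}, smooth weights are now known to be determined in the plane \cite{CF} and in higher dimensions \cite{W}. Quasilinear conductivities that are smooth in $x$ and analytic near the zero gradient are treated in \cite{CFKKU}. The study of variable exponents was begun by Brander and Winterrose \cite{BW}, and the problem of recovering the exponent itself is due to Brander and Siltakoski \cite{BS}. Both works concern dimension one, where the exponent is determined up to rearrangement and no further \cite{BS}.

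We know of no uniqueness result for the exponent in dimension $n\geq2$. Linearizing \eqref{eq1} gives an anisotropic conductivity that is no more regular than $p$. For smooth coefficients, a solution of the anisotropic Calder\'on problem has been announced in \cite{Op}, but for measurable coefficients and $n\geq3$ there is no linear uniqueness theorem to appeal to. Our purpose is to show that $\Lambda_p$ nevertheless determines every $p\in\mathcal P$ in every dimension $n\geq2$. We follow an idea that Kian \cite{K} introduced for quasilinear terms independent of $x$: one uses affine Dirichlet data, for which the leading part of the solution is explicit, and reads the unknown coefficient from the expansion of the measurements in a small parameter.

\section{Main results}

Let $n\geq3$. We call a \emph{frame} an orthonormal triple $\Theta=(\theta_1,\theta_2,\omega)$ of vectors of $\R^n$. Given a frame and an entire function $F:\C\to\C$, we set
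$$z(x)=x\cdot\theta_1+i\,x\cdot\theta_2,\qquad v_F(x)=\operatorname{Re}\int_0^{z(x)}F(\zeta)\,d\zeta,$$
and we also write $F$ for the function $F(z(x))$. Our measurements are the numbers
\begin{equation}\label{data}
I_p(\Theta,F,\tau)=\big\langle\Lambda_p(x\cdot\omega+\tau v_F),v_F\big\rangle,
\end{equation}
for small $\tau>0$. We will use their third order coefficient in $\tau$, in the averaged form
\begin{equation}\label{T}
T_p(F)=\lim_{\tau\to0^+}\frac{8}{\tau^4}\int_0^\tau\Big(I_p(\Theta,F,t)-t\int_\Omega|F|^2dx\Big)dt,
\end{equation}
and its polarization
\begin{equation}\label{S}
S_p(F_1,F_2,F_3,F_4)=\frac1{2(2\pi)^4}\int_{[0,2\pi]^4}T_p\Big(\sum_{j=1}^4e^{it_j}F_j\Big)e^{i(t_3+t_4-t_1-t_2)}dt.
\end{equation}
The dependence of $T_p$ and $S_p$ on $\Theta$ is left implicit. We begin with a formula for the Fourier transform of $p-2$.

\begin{theorem}\label{t1}
Let $n\geq3$, let $\Omega$ be a bounded domain of class $C^2$ and let $p\in\mathcal P$. Then the limit \eqref{T} exists for every frame and every entire function $F$. Given $\xi\in\R^n$, choose a frame with $\xi=|\xi|\theta_1$, and set $F_l^\pm(z)=z^le^{\pm i|\xi|z/4}$ and
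\begin{equation}\label{ck}
c_k(\xi)=\frac12\sum_{l,m=0}^{2k}(-1)^{l+m}\binom{2k}{l}\binom{2k}{m}S_p\big(F_l^-,F_{2k-l}^-,F_m^+,F_{2k-m}^+\big).
\end{equation}
Then
\begin{equation}\label{rec}
\int_\Omega(p(x)-2)e^{-ix\cdot\xi}dx=\lim_{N\to\infty}\sum_{k=0}^\infty\frac{(-N^4)^k}{k!}\,c_k(\xi),
\end{equation}
where the series converges for every $N>0$.
\end{theorem}

For uniqueness, a family of Dirichlet data with finitely many parameters is enough.

\begin{cor}\label{c1}
Let $n$ and $\Omega$ be as in Theorem \ref{t1} and let $p_1,p_2\in\mathcal P$. Let $\Sigma\subset\mathbb S^{n-1}$ be infinite, let $\mathcal O\subset\C^3$ be open and nonempty, and let $\epsilon>0$. Assume that
$$I_{p_1}(\Theta,F,\tau)=I_{p_2}(\Theta,F,\tau),\quad 0<\tau<\epsilon,$$
for all frames with $\omega\in\Sigma$ and all $F(z)=e^{az}+\mu e^{bz}$ with $(a,b,\mu)\in\mathcal O$. Then $p_1=p_2$ almost everywhere.
\end{cor}

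The next theorem answers the question of the introduction. It includes the plane and makes no assumption on the boundary.

\begin{theorem}\label{t2}
Let $\Omega$ be any bounded open subset of $\R^n$, $n\geq2$, and let $p_1,p_2\in\mathcal P$. If $\Lambda_{p_1}=\Lambda_{p_2}$, then $p_1=p_2$ almost everywhere in $\Omega$.
\end{theorem}

We turn to stability. For an entire function $F$ and a given frame, we write $\norm F_*=\sup_\Omega(|F|+|F'|)$.

\begin{theorem}\label{t3}
Let $n$ and $\Omega$ be as in Theorem \ref{t1}, let $0<s<1/2$, and let $p_1,p_2\in\mathcal P$ satisfy $\norm{p_j}_{H^s(\Omega)}\leq M_0$. Let $0<\delta\leq1/2$ and assume that
$$|I_{p_1}(\Theta,F,\tau)-I_{p_2}(\Theta,F,\tau)|\leq\delta$$
for all frames, all entire $F$ with $\norm F_*\leq1$ and all $\tau\in(0,1)$. Then
\begin{equation}\label{stab}
\norm{p_1-p_2}_{L^2(\Omega)}\leq C\,|\log\delta|^{-\frac{s^2}{n+2s}},
\end{equation}
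where $C$ depends only on $\Omega$, $p_\pm$, $s$ and $M_0$.
\end{theorem}

Theorem \ref{t2} shows that the loss of information found in \cite{BS} is specific to dimension one. It requires no continuity, smallness or ordering of the exponents, and no knowledge of them near $\partial\Omega$. Bounded functions of bounded variation belong to $H^s(\Omega)$ for $s<1/2$, so Theorem \ref{t3} also allows jumps across unknown interfaces.

Let us explain how the idea of \cite{K} is used. There, affine functions solve the linearized equation because the coefficients do not depend on $x$. Here the coefficient depends on $x$ in an arbitrary way, but $|\nabla u|^{p(x)-2}=1$ wherever $|\nabla u|=1$. Hence $x\cdot\omega$ solves the equation for every $p$, and $v_F$, which is harmonic and constant along $\omega$, solves the linearized equation for every $p$. The first two terms of the solution are therefore explicit, and the unknown exponent enters only in the third one. This is what allows us to expand the energy to fourth order with no regularity of $p$. The same ansatz, with terms of order $\tau$ and $\tau^2$, is familiar from von K\'arm\'an plate theory (see \cite{FJM}).

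The use of first and higher order linearization in inverse problems goes back to \cite{Is,KLU}, and first order linearization at affine solutions appears in \cite{MU,CF,LL}. As in \cite{K}, our proofs for $n\geq3$ do not reduce the problem to a linear inverse problem, and in particular they do not use \cite{Op}. In contrast with \cite{K}, the coefficient \eqref{T} contains, besides an explicit term, a nonlocal term that depends on the unknown. We separate the two by testing with powers of $|z-z'|^4$, which is the squared modulus of a symmetric holomorphic polynomial. In the plane, we instead combine the expansion with the theorem of Astala, P\"aiv\"arinta and Lassas \cite{APL}.

Our results have three limitations. Each number \eqref{data} is a weighted integral of the flux over the whole boundary, whereas \cite{K} uses point values. The reconstruction formula and the stability estimate are proved only for $n\geq3$. Finally, we do not treat the equation with an additional nonconstant weight, for which affine functions are in general no longer solutions.

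Section 3 deals with the direct problem and with the expansion of the energy. Theorem \ref{t1}, Corollary \ref{c1} and Theorem \ref{t2} are proved in Section 4, and Theorem \ref{t3} in Section 5.

\section{Preliminary properties}

We normalize the energy so that it vanishes on unit gradients:
$$W(x,\zeta)=\frac{|\zeta|^{p(x)}-1}{p(x)},\qquad E_p(f)=\inf_{u\in f+V_p}\int_\Omega W(x,\nabla u)\,dx.$$
With this normalization, $E_p$ can be computed from $\Lambda_p$.

\begin{prop}\label{p1}
Let $p\in\mathcal P$ and $f\in C^\infty(\R^n)$. There is a unique $u_f\in f+V_p$ satisfying \eqref{weak}, and it attains the infimum $E_p(f)$. Moreover, for $\omega\in\mathbb S^{n-1}$, $h\in C^\infty(\R^n)$ and $\tau>0$,
\begin{equation}\label{EL}
E_p(x\cdot\omega+\tau h)=\int_0^\tau\langle\Lambda_p(x\cdot\omega+th),h\rangle\,dt.
\end{equation}
\end{prop}

\begin{proof}
The gradient maps $V_p$ isometrically onto a closed subspace of $L^{p(\cdot)}(\Omega)^n$, which is reflexive (see \cite[Chapter 3]{DHHR}). The functional $\psi\mapsto\int_\Omega W(x,\nabla f+\nabla\psi)dx$ is continuous, coercive, strictly convex and G\^ateaux differentiable on $V_p$. It therefore has a unique critical point, which is its minimizer, and \eqref{weak} is its Euler--Lagrange equation.

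Since $u_{f+h}-u_f-h\in V_p$, the convexity of $W(x,\cdot)$ and \eqref{weak} give
$$E_p(f+h)\geq E_p(f)+\langle\Lambda_pf,h\rangle.$$
Hence $t\mapsto E_p(x\cdot\omega+th)$ is convex, and the integrand in \eqref{EL} is a subgradient of it at $t$. Finally, $\int_\Omega\omega\cdot\nabla\psi\,dx=0$ for all $\psi\in W^{1,1}_0(\Omega)$. Thus $x\cdot\omega$ satisfies \eqref{weak} and $E_p(x\cdot\omega)=0$. This proves \eqref{EL}.
\end{proof}

In the rest of this section, $n\geq2$ and $\Omega$ is a bounded domain of class $C^2$. We fix $\omega\in\mathbb S^{n-1}$ and write
$$\partial_\omega=\omega\cdot\nabla,\qquad q=p-2,\qquad A=\mathrm{Id}+q\,\omega\otimes\omega,$$
where $q$ is extended by zero outside $\Omega$. The eigenvalues of $A$ lie in $[p_--1,p_+-1]$. For $g\in L^2(\Omega;\C)$, let $w_g\in H^1_0(\Omega;\C)$ be the solution of
\begin{equation}\label{wg}
\dive(A\nabla w_g)=-\partial_\omega(qg)\quad\mbox{in }\Omega.
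\end{equation}
We define a bounded symmetric complex bilinear form on $L^2(\Omega;\C)$ by
\begin{equation}\label{B}
B(g,h)=\int_\Omega qgh\,dx-\int_\Omega A\nabla w_g\cdot\nabla w_h\,dx.
\end{equation}
For real $g$ and real $w\in H^1_0(\Omega)$, completing the square gives
\begin{equation}\label{square}
\int_\Omega\big(|\nabla w|^2+q(g+\partial_\omega w)^2\big)dx=B(g,g)+\int_\Omega A\nabla(w-w_g)\cdot\nabla(w-w_g)\,dx.
\end{equation}
For $0<\rho\leq1$, let $q_\rho$ be the convolution of $q$ with a standard nonnegative mollifier at scale $\rho$. Then $p_--2\leq q_\rho\leq p_+-2$, $|\nabla q_\rho|\leq C/\rho$, and $q_\rho\to q$ in $L^2$ as $\rho\to0$.

The following expansion is the basis of all our results.

\begin{prop}\label{p2}
Let $M\geq1$. There exist $\beta,\tau_0\in(0,1)$ and $C>0$, depending only on $\Omega$, $p_\pm$ and $M$, with the following property. Let $0<\tau\leq\tau_0$, let $f\in C^\infty(\R^n)$ be real and harmonic, and let $g\in C^1(\overline\Omega)$ be real. Assume that, in $\Omega$,
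\begin{equation}\label{hyp}
|g|+|\nabla g|\leq M,\qquad|\nabla f-\omega|\leq M\tau,\qquad\big||\nabla f|^2-1-\tau^2g\big|\leq M\tau^3.
\end{equation}
Then, with $\rho=\tau^{1/4}$,
\begin{equation}\label{exp}
\Big|E_p(f)-\frac12\int_\Omega(|\nabla f|^2-1)dx-\frac{\tau^4}8B(g,g)\Big|\leq C\tau^4\Big(\tau^{1/2}+\norm{q-q_\rho}_{L^2(\Omega)}^\beta\Big).
\end{equation}
\end{prop}

\begin{proof}
We bound $E_p(f)$ from above with a trial potential and from below with a divergence free trial current, as in the classical method of Prager and Synge \cite{PS}. Since $\nabla w_g$ may be unbounded, both are built from a regularized version of \eqref{wg}. All constants, including those implied by $O(\cdot)$, depend only on $\Omega$, $p_\pm$ and $M$.

\emph{Step 1: the corrector.} Let $w\in H^1_0(\Omega)$ solve \eqref{wg} with $q$ replaced by $q_\rho$, also in the definition of $A$. Setting $\phi=g+\partial_\omega w$, this equation reads
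\begin{equation}\label{wrho}
\Delta w+\partial_\omega(q_\rho\phi)=0\quad\mbox{in }\Omega.
\end{equation}
By \cite[Theorem 8.16]{GT}, $\norm w_{L^\infty}\leq C$. After a dilation by the factor $1/\rho$, the coefficients and the data of this divergence form equation are bounded in $C^1$ uniformly in $\rho$. The interior and boundary $C^{1,\alpha}$ estimates \cite[Theorem 8.32 and Corollary 8.36]{GT} then give $w\in C^1(\overline\Omega)$ and
\begin{equation}\label{lip}
|\nabla w|+|\phi|\leq C\rho^{-1}=C\tau^{-1/4}.
\end{equation}
In particular $w\in W^{1,p_+}_0(\Omega)\subset V_p$.

By Meyers' theorem \cite[Theorem 1]{Me}, there is $r\in(2,3)$, depending only on $\Omega$ and $p_\pm$, such that $\norm{\nabla w}_{L^r}\leq C\norm{q_\rho g}_{L^r}\leq C$. Set $R=\norm{(q-q_\rho)\phi}_{L^2(\Omega)}$ and $\beta=2-4/r$. H\"older's inequality and the boundedness of $q-q_\rho$ yield
\begin{equation}\label{R}
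R^2\leq C\norm{q-q_\rho}_{L^{2r/(r-2)}(\Omega)}^2\leq C\norm{q-q_\rho}_{L^2(\Omega)}^\beta.
\end{equation}
By \eqref{wg} and \eqref{wrho}, we have $\dive(A\nabla(w-w_g))=\partial_\omega((q-q_\rho)\phi)$. Hence $\norm{\nabla(w-w_g)}_{L^2}\leq CR$, and \eqref{square} gives
\begin{equation}\label{J}
\int_\Omega\big(|\nabla w|^2+q\phi^2\big)dx=B(g,g)+O(R^2).
\end{equation}

\emph{Step 2: the upper bound.} Let $U=f+\frac{\tau^2}2w\in f+V_p$ and
$$\kappa=|\nabla U|^2-1=(|\nabla f|^2-1)+\tau^2\nabla f\cdot\nabla w+\frac{\tau^4}4|\nabla w|^2.$$
By \eqref{hyp} and \eqref{lip}, we have, uniformly in $\Omega$,
\begin{equation}\label{kappa}
\nabla U=\omega+O(\tau),\qquad\kappa=\tau^2\phi+O(\tau^{11/4}),\qquad\kappa=O(\tau^{7/4}).
\end{equation}
For small $\tau_0$, Taylor's formula gives
$$W(x,\nabla U)=\frac{(1+\kappa)^{p/2}-1}{p}=\frac\kappa2+\frac q8\kappa^2+O(|\kappa|^3)=\frac\kappa2+\frac{\tau^4}8q\phi^2+O(\tau^{9/2}).$$
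Since $f$ is harmonic, $\int_\Omega\nabla f\cdot\nabla w\,dx=0$. Integrating, and using the exact expression of $\kappa$ in the term $\kappa/2$, we deduce from \eqref{J} that
\begin{equation}\label{upper}
\int_\Omega W(x,\nabla U)dx=\frac12\int_\Omega(|\nabla f|^2-1)dx+\frac{\tau^4}8B(g,g)+O(\tau^4R^2+\tau^{9/2}).
\end{equation}
The left-hand side is at least $E_p(f)$.

\emph{Step 3: the lower bound.} Consider the vector fields
$$a=|\nabla U|^{p-2}\nabla U=(1+\kappa)^{q/2}\nabla U,\qquad\sigma=\nabla U+\frac{\tau^2}2q_\rho\phi\,\omega.$$
The field $\sigma$ is bounded, and it is divergence free by \eqref{wrho}. By \eqref{kappa},
\begin{equation}\label{asigma}
a-\sigma=\frac{\tau^2}2(q-q_\rho)\phi\,\omega+O(\tau^{11/4}),
\end{equation}
and both fields take values in the ball of center $\omega$ and radius $1/2$ if $\tau_0$ is small.

The Legendre transform of $W(x,\cdot)$ is $W^*(x,\eta)=|\eta|^{p'}/p'+1/p$, where $p'=p/(p-1)$. Its Hessian is bounded on that ball, uniformly in $x$. Moreover,
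$$W^*(x,a)=a\cdot\nabla U-W(x,\nabla U),\qquad\nabla_\eta W^*(x,a)=\nabla U.$$
Expanding $W^*(x,\cdot)$ at $a$, we get
$$W^*(x,\sigma)\leq\sigma\cdot\nabla U-W(x,\nabla U)+C|a-\sigma|^2.$$
Young's inequality $W(x,\nabla u_f)\geq\sigma\cdot\nabla u_f-W^*(x,\sigma)$ now gives
$$W(x,\nabla u_f)\geq W(x,\nabla U)+\sigma\cdot\nabla(u_f-U)-C|a-\sigma|^2.$$
The middle term on the right has integral zero, because $u_f-U\in W^{1,1}_0(\Omega)$ and $\sigma$ is bounded and divergence free. In view of \eqref{asigma},
$$E_p(f)\geq\int_\Omega W(x,\nabla U)dx-C(\tau^4R^2+\tau^{11/2}).$$
Together with \eqref{upper} and \eqref{R}, this proves \eqref{exp}.
\end{proof}

The second term in \eqref{B} is negligible for functions that oscillate rapidly in directions orthogonal to $\omega$. To quantify this, we write $\hat q(\eta)=\int q(x)e^{-ix\cdot\eta}dx$ and
$$\varepsilon_q(\lambda)=\Big(\int_{\R^n}\min\Big(1,\frac{|\eta|^2}{\lambda^2}\Big)|\hat q(\eta)|^2d\eta\Big)^{1/2},\quad\lambda>0.$$
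Since $q\in L^2(\R^n)$, this function is bounded and tends to $0$ as $\lambda\to\infty$.

\begin{lem}\label{l1}
For all nonzero $\zeta,\zeta'\in\R^n$ orthogonal to $\omega$,
$$\big|B(e^{ix\cdot\zeta},e^{ix\cdot\zeta'})-\hat q(-\zeta-\zeta')\big|\leq C\varepsilon_q(|\zeta|)\,\varepsilon_q(|\zeta'|),$$
where $C$ depends only on $\Omega$ and $p_\pm$.
\end{lem}

\begin{proof}
Let $g=e^{ix\cdot\zeta}$. The energy estimate for \eqref{wg} and Poincar\'e's inequality give
$$\norm{\nabla w_g}_{L^2}^2\leq C\norm{\partial_\omega(qg)}_{H^{-1}(\R^n)}^2\leq C\int_{\R^n}\frac{|\omega\cdot(\eta+\zeta)|^2}{1+|\eta+\zeta|^2}\,|\hat q(\eta)|^2d\eta.$$
The fraction is at most $1$. Since $\omega\cdot\zeta=0$, it is also at most $4|\eta|^2/|\zeta|^2$ when $|\eta|\leq|\zeta|/2$. Hence $\norm{\nabla w_g}_{L^2}\leq C\varepsilon_q(|\zeta|)$. The same bound holds for $\zeta'$, and the lemma follows from \eqref{B}.
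\end{proof}

\section{Proof of the reconstruction and uniqueness results}

\subsection{Proof of Theorem \ref{t1}}

Fix a frame and an entire function $F$. The function $v_F$ is harmonic, with $\partial_\omega v_F=0$ and $|\nabla v_F|=|F|$. Thus $f=x\cdot\omega+\tau v_F$ satisfies
$$|\nabla f|^2=1+\tau^2|F|^2,$$
and \eqref{hyp} holds with $g=|F|^2$ and with $M$ independent of $\tau$. By \eqref{EL}, $E_p(f)=\int_0^\tau I_p(\Theta,F,t)dt$. Proposition \ref{p2} therefore shows that the limit \eqref{T} exists and that
\begin{equation}\label{TB}
T_p(F)=B(|F|^2,|F|^2).
\end{equation}
For $F=\sum_je^{it_j}F_j$, the right-hand side equals
$$\sum_{j,k,l,m=1}^4e^{i(t_j-t_k+t_l-t_m)}B\big(F_j\overline{F_k},F_l\overline{F_m}\big).$$
The integration in \eqref{S} keeps exactly the four terms with $\{j,l\}=\{1,2\}$ and $\{k,m\}=\{3,4\}$. As $B$ is symmetric, we find
\begin{equation}\label{SB}
S_p(F_1,F_2,F_3,F_4)=B\big(F_1\overline{F_3},F_2\overline{F_4}\big)+B\big(F_1\overline{F_4},F_2\overline{F_3}\big).
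\end{equation}

Now let $\xi=|\xi|\theta_1$. Let $\Pi$ be the plane spanned by $\theta_1$ and $\theta_2$. We regard functions on $\Pi$ as functions on $\R^n$ through the orthogonal projection, and for $y,y'\in\Pi$ we write $z=z(y)$ and $z'=z(y')$. For $g,h\in C^\infty(\Pi)$, $|B(g,h)|$ is bounded by a constant times the product of the suprema of $|g|$ and $|h|$ on a fixed compact set. By the Schwartz kernel theorem, there is a compactly supported distribution $K$ on $\Pi\times\Pi$ such that
$$B(g,h)=\langle K,g(y)h(y')\rangle,\quad g,h\in C^\infty(\Pi).$$

We claim that the numbers \eqref{ck} are moments of $K$, namely
\begin{equation}\label{moment}
c_k(\xi)=\big\langle K,\,e^{-i\xi\cdot(y+y')/2}|y-y'|^{4k}\big\rangle.
\end{equation}
Indeed, we have
$$|y-y'|^{4k}=(z-z')^{2k}\,\overline{(z-z')}^{\,2k},\qquad F_l^-(z)\overline{F_m^+(z)}=z^l\,\overline z^{\,m}e^{-i\xi\cdot y/2}.$$
By the binomial formula, the right-hand side of \eqref{moment} is equal to
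$$\sum_{l,m=0}^{2k}(-1)^{l+m}\binom{2k}l\binom{2k}mB\Big(F_l^-\overline{F_m^+},\,F_{2k-l}^-\overline{F_{2k-m}^+}\Big).$$
The coefficients of this sum do not change when $m$ is replaced by $2k-m$. Averaging the sum with the one obtained by this substitution, and using \eqref{SB}, we obtain \eqref{ck}. This proves \eqref{moment}.

Let $\chi$ be the Schwartz function on $\Pi$ defined by
$$\int_\Pi\chi(\eta)e^{iy\cdot\eta}d\eta=e^{-|y|^4},\quad y\in\Pi.$$
In particular $\int_\Pi\chi\,d\eta=1$. For $N>0$, we have
$$\sum_{k=0}^\infty\frac{(-N^4)^k}{k!}|y-y'|^{4k}=e^{-N^4|y-y'|^4}=\int_\Pi\chi(\eta)e^{iN\eta\cdot(y-y')}d\eta.$$
The series and the integral converge locally uniformly in $(y,y')$, together with all their derivatives. We may thus multiply by $e^{-i\xi\cdot(y+y')/2}$ and apply $K$ under the sum and under the integral. This shows that the series in \eqref{rec} converges and that
$$\sum_{k=0}^\infty\frac{(-N^4)^k}{k!}c_k(\xi)=\int_\Pi\chi(\eta)\,B\big(e^{ix\cdot(N\eta-\xi/2)},e^{-ix\cdot(N\eta+\xi/2)}\big)d\eta.$$
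Both frequencies lie in $\Pi$, so they are orthogonal to $\omega$, and their sum is $-\xi$. Lemma \ref{l1} gives
\begin{equation}\label{err}
\Big|\sum_{k=0}^\infty\frac{(-N^4)^k}{k!}c_k(\xi)-\hat q(\xi)\Big|\leq C\int_\Pi|\chi(\eta)|\,\varepsilon_q\big(|N\eta-\tfrac\xi2|\big)\,\varepsilon_q\big(|N\eta+\tfrac\xi2|\big)\,d\eta.
\end{equation}
The right-hand side tends to $0$ as $N\to\infty$ by dominated convergence, which proves \eqref{rec}. \qed

\subsection{Proof of Corollary \ref{c1}}

Fix a frame with $\omega\in\Sigma$, and set $T=T_{p_1}-T_{p_2}$ and $S=S_{p_1}-S_{p_2}$. By \eqref{TB}, the function $(a,b,\mu)\mapsto T(e^{az}+\mu e^{bz})$ is real analytic on $\C^3$. It vanishes on $\mathcal O$, hence everywhere. It is a polynomial in $\mu$ and $\overline\mu$, and by \eqref{TB} and \eqref{SB} its coefficient of $\mu\overline\mu$ is
$$2S(e^{az},e^{bz},e^{az},e^{bz})=2\sum_{j,k,l,m\geq0}\frac{a^jb^k\,\overline a^{\,l}\,\overline b^{\,m}}{j!\,k!\,l!\,m!}\,S(z^j,z^k,z^l,z^m).$$
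All coefficients of this power series must vanish. By \eqref{SB}, $S$ is linear in its first two arguments, antilinear in the last two, and continuous for uniform convergence on $\Omega$. Hence $S$ vanishes on all quadruples of entire functions.

Let $q_j=p_j-2$, extended by zero. Since $n\geq3$, every $\xi\perp\omega$ can be written as $|\xi|\theta_1$ for some frame $(\theta_1,\theta_2,\omega)$. By Theorem \ref{t1}, the entire function $\hat q_1-\hat q_2$ vanishes on $\omega^\perp$ for every $\omega\in\Sigma$. Each homogeneous term of its Taylor series at $0$ then vanishes on infinitely many distinct hyperplanes, and is therefore zero. Thus $p_1=p_2$. \qed

\subsection{Proof of Theorem \ref{t2}}

By \eqref{EL}, we have $E_{p_1}=E_{p_2}$ on $C^\infty(\R^n)$. We first transfer this equality to a ball $D$ containing $\overline\Omega$. Extend $p_j$ by $2$, and the elements of $V_{p_j}$ by $0$, to $D\setminus\Omega$. As the space attached to the extended exponent, take the closure of $C_c^\infty(D)+V_{p_j}$ in the energy space on $D$. Since the energy functional is continuous, the corresponding minimal energy is
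$$E^D_j(f)=\inf_{h\in f+C_c^\infty(D)}\Big(E_{p_j}(h)+\frac12\int_{D\setminus\Omega}(|\nabla h|^2-1)dx\Big).$$
Hence $E_1^D=E_2^D$. From now on we work in $D$, and $A_j$, $B_j$ denote the matrix and the form of Section 3 associated with $p_j$ on $D$.

Let $n\geq3$. By \eqref{EL}, the limit \eqref{T} depends only on the energies. So $T_{p_1}=T_{p_2}$ for every frame, and Theorem \ref{t1} gives $p_1=p_2$.

Let $n=2$ and $\omega=(0,1)$, so that $A_j=\operatorname{diag}(1,p_j-1)$. For a real harmonic polynomial $h$, apply Proposition \ref{p2} with $f=x\cdot\omega+\frac{\tau^2}2h$ and $g=\partial_\omega h$. Letting $\tau\to0$, we get $B_1(g,g)=B_2(g,g)$. Since $h$ is harmonic, \eqref{square} shows that
$$B_j(g,g)=\min_{w\in H^1_0(D)}\int_DA_j\nabla(h+w)\cdot\nabla(h+w)\,dx-\int_D|\nabla h|^2dx.$$
The traces of harmonic polynomials are dense in $H^{1/2}(\partial D)$. Therefore the linear equations $\dive(A_j\nabla u)=0$, $j=1,2$, have the same Dirichlet-to-Neumann map on $D$.

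We now use \cite[Theorem 1]{APL}: if two bounded, measurable, symmetric and uniformly positive definite conductivities $A_1,A_2$ on a disc $D$ have the same Dirichlet-to-Neumann map, then there is a quasiconformal homeomorphism $\Phi=(\Phi_1,\Phi_2)$ of $D$, with $\Phi-\mathrm{id}\in H^1_0(D)^2$, such that
$$(\det D\Phi)\,A_2\circ\Phi=D\Phi\,A_1\,D\Phi^T\quad\mbox{a.e. in }D.$$
The upper left entry of this identity reads
\begin{equation}\label{det}
\det D\Phi=A_1\nabla\Phi_1\cdot\nabla\Phi_1.
\end{equation}
Write $\Phi_1=x_1+\psi$ with $\psi\in H^1_0(D)$, and integrate \eqref{det}. As $\int_D\det D\Phi\,dx=|D|$ and $\int_D\partial_1\psi\,dx=0$, we obtain
$$|D|=|D|+\int_DA_1\nabla\psi\cdot\nabla\psi\,dx.$$
Hence $\Phi_1=x_1$, and \eqref{det} becomes $\partial_2\Phi_2=1$. Since $\Phi_2-x_2\in H^1_0(D)$, it follows that $\Phi_2=x_2$. Thus $A_1=A_2$, that is, $p_1=p_2$. \qed

\section{Proof of the stability estimate}

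We prove Theorem \ref{t3} by following the errors through the proof of Theorem \ref{t1}. All constants depend only on $\Omega$, $p_\pm$, $s$ and $M_0$. The left-hand side of \eqref{stab} is bounded, so we may assume that $\delta$ is small.

Since $s<1/2$, extension by zero is bounded from $H^s(\Omega)$ to $H^s(\R^n)$. The functions $q_j=p_j-2$, extended by zero, therefore satisfy
\begin{equation}\label{apriori}
\norm{q_j}_{H^s(\R^n)}\leq C,\qquad\norm{q_j-(q_j)_\rho}_{L^2}\leq C\rho^s,\qquad\varepsilon_{q_j}(\lambda)\leq C\lambda^{-s}.
\end{equation}

Let $\norm F_*\leq1$. Then $f=x\cdot\omega+\tau v_F$ and $g=|F|^2$ satisfy \eqref{hyp} with $M=3$, and \eqref{EL} gives $|E_{p_1}(f)-E_{p_2}(f)|\leq\tau\delta$. By \eqref{exp}, \eqref{TB} and \eqref{apriori},
$$|T_{p_1}(F)-T_{p_2}(F)|\leq8\delta\tau^{-3}+C\tau^{s\beta/4},\quad0<\tau\leq\tau_0.$$
For $\tau=\delta^{1/4}$, the right-hand side is at most $C\delta^\gamma$, where $\gamma=s\beta/16$. We apply this bound in \eqref{S} with $\norm{F_j}_*=1/4$, and use the homogeneity of \eqref{SB} in each argument. For all entire functions $F_1,\dots,F_4$, we obtain
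$$|(S_{p_1}-S_{p_2})(F_1,F_2,F_3,F_4)|\leq C\delta^\gamma\prod_{j=1}^4\norm{F_j}_*.$$

Let $c_k^j(\xi)$ be the numbers \eqref{ck} associated with $p_j$. Since $\Omega$ is bounded, $\norm{F_l^\pm}_*\leq C^{l+1}e^{C|\xi|}$. The products of binomial coefficients in \eqref{ck} add up to $2^{4k}$. Hence $|c_k^1(\xi)-c_k^2(\xi)|\leq C^{k+1}e^{C|\xi|}\delta^\gamma$, and there is $C_1>0$ such that
\begin{equation}\label{sum}
\sum_{k=0}^\infty\frac{N^{4k}}{k!}\,|c_k^1(\xi)-c_k^2(\xi)|\leq C\delta^\gamma e^{C_1N^4},\quad N\geq1,\ |\xi|\leq N.
\end{equation}
By \eqref{apriori} and the Cauchy--Schwarz inequality, the right-hand side of \eqref{err} is at most
$$CN^{-2s}\sup_{\eta_0\in\Pi}\int_\Pi|\chi(\eta)|\,|\eta-\eta_0|^{-2s}d\eta\leq CN^{-2s}.$$
The supremum is finite because $\chi$ is bounded and integrable on the plane $\Pi$ and $2s<2$.

We choose $N^4=\gamma|\log\delta|/(2C_1)$, so that $N\geq1$ for small $\delta$. Then \eqref{err} and \eqref{sum} give
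$$|\hat q_1(\xi)-\hat q_2(\xi)|\leq C(N^{-2s}+\delta^{\gamma/2})\leq CN^{-2s},\quad|\xi|\leq N.$$
For $1\leq L\leq N$, we use this bound on $\{|\xi|\leq L\}$ and the first estimate of \eqref{apriori} on $\{|\xi|>L\}$. Plancherel's theorem yields
$$\norm{p_1-p_2}_{L^2(\Omega)}^2\leq C(L^nN^{-4s}+L^{-2s}).$$
The choice $L=N^{4s/(n+2s)}$ lies in $[1,N]$ and gives
$$\norm{p_1-p_2}_{L^2(\Omega)}\leq CN^{-\frac{4s^2}{n+2s}}\leq C|\log\delta|^{-\frac{s^2}{n+2s}},$$
which is \eqref{stab}. \qed

\begin{thebibliography}{99}

\bibitem{AP} K. Astala and L. P\"aiv\"arinta, \emph{Calder\'on's inverse conductivity problem in the plane}, Ann. of Math. 163 (2006), 265--299.

\bibitem{APL} K. Astala, L. P\"aiv\"arinta and M. Lassas, \emph{Calder\'on's inverse problem for anisotropic conductivity in the plane}, Comm. Partial Differential Equations 30 (2005), 207--224.

\bibitem{BS} T. Brander and J. Siltakoski, \emph{Recovering a variable exponent}, Doc. Math. 26 (2021), 713--731.

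\bibitem{BW} T. Brander and D. Winterrose, \emph{Variable exponent Calder\'on's problem in one dimension}, Ann. Acad. Sci. Fenn. Math. 44 (2019), 925--943.

\bibitem{BGL} M. Bul\'{\i}\v{c}ek, A. Glitzky and M. Liero, \emph{Systems describing electrothermal effects with $p(x)$-Laplacian-like structure for discontinuous variable exponents}, SIAM J. Math. Anal. 48 (2016), 3496--3514.

\bibitem{Ca} A. P. Calder\'on, \emph{On an inverse boundary value problem}, Seminar on Numerical Analysis and its Applications to Continuum Physics, Rio de Janeiro, 1980, 65--73.

\bibitem{CR} P. Caro and K. M. Rogers, \emph{Global uniqueness for the Calder\'on problem with Lipschitz conductivities}, Forum Math. Pi 4 (2016), e2.

\bibitem{CF} C. I. C\^arstea and A. Feizmohammadi, \emph{Two uniqueness results in the inverse boundary value problem for the weighted $p$-Laplace equation}, arXiv:2405.04123.

\bibitem{CFKKU} C. I. C\^arstea, A. Feizmohammadi, Y. Kian, K. Krupchyk and G. Uhlmann, \emph{The Calder\'on inverse problem for isotropic quasilinear conductivities}, Adv. Math. 391 (2021), 107956.

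\bibitem{CJLT} L. Chen, Y. Jiang, H. Liu and L. Tao, \emph{Determining $W^{1,n}$ conductivities for Calder\'on's problem in $\R^n$}, arXiv:2610.01529.

\bibitem{DHHR} L. Diening, P. Harjulehto, P. H\"ast\"o and M. R\r{u}\v{z}i\v{c}ka, \emph{Lebesgue and Sobolev Spaces with Variable Exponents}, Lecture Notes in Math. 2017, Springer, 2011.

\bibitem{FJM} G. Friesecke, R. D. James and S. M\"uller, \emph{A hierarchy of plate models derived from nonlinear elasticity by Gamma-convergence}, Arch. Ration. Mech. Anal. 180 (2006), 183--236.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Classics in Mathematics, Springer, 2001.

\bibitem{GKS} C.-Y. Guo, M. Kar and M. Salo, \emph{Inverse problems for $p$-Laplace type equations under monotonicity assumptions}, arXiv:1602.02591.

\bibitem{Is} V. Isakov, \emph{On uniqueness in inverse problems for semilinear parabolic equations}, Arch. Ration. Mech. Anal. 124 (1993), 1--12.

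\bibitem{K} Y. Kian, \emph{Determination of quasilinear terms from restricted data and point measurements}, arXiv:2309.06007.

\bibitem{KLU} Y. Kurylev, M. Lassas and G. Uhlmann, \emph{Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations}, Invent. Math. 212 (2018), 781--857.

\bibitem{LL} C.-L. Lin and Y.-H. Lin, \emph{A rigidity result for the weighted $p$-Laplace equation in higher dimensions}, arXiv:2610.05866.

\bibitem{Me} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa 17 (1963), 189--206.

\bibitem{MU} C. Mu\~noz and G. Uhlmann, \emph{The Calder\'on problem for quasilinear elliptic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020), 1143--1166.

\bibitem{W} \emph{On an inverse boundary value problem for the weighted $p$-Laplace equation}, preprint, arXiv:2612.07881.

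\bibitem{Op} OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch}, preprint, 2026, github.com/openai/math.

\bibitem{PS} W. Prager and J. L. Synge, \emph{Approximations in elasticity based on the concept of function space}, Quart. Appl. Math. 5 (1947), 241--269.

\bibitem{Ru} M. R\r{u}\v{z}i\v{c}ka, \emph{Electrorheological Fluids: Modeling and Mathematical Theory}, Lecture Notes in Math. 1748, Springer, 2000.

\bibitem{SZ} M. Salo and X. Zhong, \emph{An inverse problem for the $p$-Laplacian: boundary determination}, SIAM J. Math. Anal. 44 (2012), 2474--2495.

\bibitem{SU} J. Sylvester and G. Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math. 125 (1987), 153--169.

\bibitem{Zh} V. V. Zhikov, \emph{Averaging of functionals of the calculus of variations and elasticity theory}, Math. USSR-Izv. 29 (1987), 33--66.

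\end{thebibliography}

\end{document}
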